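\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\fk{\mathfrak{k}}
\def\CC{\mathbb{C}}
\def\sfa{\mathsf{a}}
\def\sfj{\mathsf{j}}
\def\sfq{\mathsf{q}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Superconformal structures on generalized Ricci solitons]{Superconformal structures on\\ generalized K\"ahler--Ricci solitons}
\author{Claude}
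\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two supercurrents in the chiral de Rham complex of an almost generalized K\"ahler manifold with dilaton extend to compatible $N=2$ structures if and only if the manifold is a steady generalized K\"ahler--Ricci soliton. The two structures then commute, and their central charges are $\frac32(\dim M\pm\cR)$, where $\cR$ is the generalized scalar curvature. This replaces the Calabi-Yau hypothesis in a theorem of Heluani and Zabzine by a necessary and sufficient condition, which has compact solutions with non-zero $H$-flux. The proof identifies the operator product of the two supercurrents with the generalized Ricci tensor. In particular, every Ricci-flat manifold carries two commuting $N=1$ structures. The method also realizes the Odake, $N=4$, $Spin(7)$ and deformed $G_2$ algebras on manifolds of special holonomy with torsion.
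\end{abstract}
\maketitle

\section{Introduction}
A metric on a manifold $M$ splits $TM\oplus T^*M$ into two halves, which carry the left and right moving fermions of the non-linear sigma model. This model is conformal at one loop when the metric $g$, the closed three-form $H$ and the dilaton $\Phi$ satisfy
\begin{equation}
\Rc-\tfrac14H^2+2\nabla^2\Phi=0,\qquad d^*H+2\,\iota_{\nabla\Phi}H=0,
\label{eq:soliton}
\end{equation}
where $H^2_{ij}=H_{ikl}H_j{}^{kl}$. These are the equations of a steady gradient \emph{generalized Ricci soliton}. We prove that, in the chiral de Rham complex, they are the exact condition for the two halves to give commuting superconformal sectors.

The chiral de Rham complex of \cite{MSV} is a special case of a sheaf of SUSY vertex algebras $U^{\mathrm{ch}}(E)$ attached to a Courant algebroid $E$ \cite{Br,H08}. Heluani found two commuting $N=2$ structures in it on Calabi-Yau manifolds, and two commuting $N=4$ structures on hyperk\"ahler manifolds \cite{H08}. Heluani and Zabzine \cite[Thm.~2]{HZ} extended the first result to generalized Calabi-Yau metric manifolds, with central charge $\frac32\dim M$ in each sector. As they observe, their hypothesis forces $H=0$ when $M$ is compact. \'Alvarez-C\'onsul, De Arriba de La Hera and Garcia-Fernandez \cite{AAG1,AAG2} later obtained an $N=2$ structure from any solution of the twisted Hull--Strominger system, and from a coupled Hermitian--Einstein metric with a holomorphic volume form. When $E$ is exact, all of these hypotheses imply that the Bismut--Ricci form vanishes.

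Theorem \ref{thm:22} removes this restriction and is sharp. To $(g,H,\Phi)$ we attach two global sections $G^\pm$ of $U^{\mathrm{ch}}(E)$. Given an almost generalized K\"ahler structure, they extend to $N=2$ structures compatible with it \emph{if and only if} it is integrable and \eqref{eq:soliton} holds. In that case the tensor product of two $N=2$ vertex algebras embeds in the global sections. The central charges need not be equal. They are $c_\pm=\frac32(\dim M\pm\cR)$, where
\begin{equation}
\cR=R-\tfrac1{12}|H|^2+4\Delta\Phi-4|d\Phi|^2,\qquad |H|^2=H_{ijk}H^{ijk}.
\label{eq:scalar}
\end{equation}
Examples include all steady gradient K\"ahler--Ricci solitons, and the compact solitons of Streets and Ustinovskiy on the diagonal Hopf surfaces \cite{SU}.

Behind this lies a statement that involves no complex structure. Theorem \ref{thm:11} says that the operator product of $G^+$ with $G^-$ is the generalized Ricci tensor, and that $G^\pm$ are commuting $N=1$ structures precisely when this tensor vanishes. Here $E$ need not be exact. In particular every Ricci-flat manifold has two commuting $N=1$ structures. To our knowledge, this had been proved only under holonomy assumptions; the survey \cite{H17} describes the earlier results and the open questions.

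We also treat special holonomy. Two commuting Odake algebras were constructed on Calabi-Yau threefolds in \cite{EHKZ}, and two commuting Shatashvili--Vafa algebras on manifolds of holonomy $G_2$ in \cite{RD}. The $Spin(7)$ case was left open in \cite{EHKZ}. De Arriba de La Hera, Galdeano and Garcia-Fernandez \cite{DGG} conjectured that every integrable $G_2$-structure with closed torsion gives a copy of the deformed algebra $\mathrm{SV}_{\sfa}$ of \cite{FG}, and verified this for families on two group manifolds. Theorem \ref{thm:hol} covers $SU(m)$, $Sp(m)$, $G_2$ and $Spin(7)$ at once, with torsion and with gauge fields. It gives the $Spin(7)$ case and the conjecture of \cite{DGG}. For these algebras a \emph{copy} means a set of global sections satisfying the defining relations, and we make no claim of injectivity.

The earlier proofs compute the operator products of explicit currents. We instead factor out the free fermions, following Goddard and Schwimmer \cite{GS}, and observe that the parity of the fermions in one half is a globally defined automorphism. The sections $G^\pm$ are the even and odd parts of a single supercurrent, and symmetry then determines most of their products. That supercurrent generalizes those of \cite{KT,BHS}. The curvature tensors appear in the form given by \v Severa and Valach \cite{SeV}. For special holonomy we use the coset description of the flat models, which for $G_2$ and $Spin(7)$ is due to Shatashvili and Vafa \cite{ShV}.

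Sections \ref{sec:va} and \ref{sec:geo} contain the algebraic and geometric preliminaries. In section \ref{sec:sheaf} we construct the automorphism and the sections $G^\pm$. In section \ref{sec:riem} we express the curvatures in terms of $(g,H,\Phi)$. The $N=1$, $N=2$ and special holonomy theorems are proved in sections \ref{sec:11}, \ref{sec:22} and \ref{sec:hol}, and section \ref{sec:disc} lists what remains open. The relations of $\mathrm{SV}_{\sfa}$ are in the appendix.

\section{Preliminaries on SUSY vertex algebras}\label{sec:va}
We regard a SUSY vertex algebra \cite{HK} as a vertex superalgebra with an odd derivation $S$ whose square is the translation operator $T$. We work with ordinary $\lambda$-brackets. The $\Lambda$-bracket of \cite{HK,HZ} is $[u_\Lambda v]=[Su_\lambda v]+\chi[u_\lambda v]$. All our algebras are graded by a weight in $\frac12\mathbb Z_{\ge0}$. We write $uv=u_{(-1)}v$ and nest products from the right. We use freely the commutator and skew-symmetry formulas
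\begin{align*}
[u_{(l)},v_{(l')}]&=\sum_{s\ge0}\binom ls(u_{(s)}v)_{(l+l'-s)},\\
u_{(l)}v&=-(-1)^{|u||v|}\sum_{s\ge0}(-1)^{l+s}\frac{T^s}{s!}\,v_{(l+s)}u .
\end{align*}

\begin{defn}
An \emph{$N=1$ structure} of central charge $c\in\CC$ is an odd vector $G$ of weight $\frac32$ such that
\[ [G_\lambda G]=SG+\tfrac c3\lambda^2,\qquad [SG_\lambda G]=(2T+3\lambda)G. \]
An \emph{$N=2$ structure} extending $G$ is an even vector $J$ of weight $1$ such that
\[ [G_\lambda J]=SJ,\quad [SG_\lambda J]=2(T+\lambda)J,\quad [J_\lambda J]=\tfrac c3\lambda,\quad [SJ_\lambda J]=G. \]
Its \emph{supercurrents} are $G'=\frac12(G-SJ)$ and $G''=\frac12(G+SJ)$. They satisfy $[G'{}_\lambda G']=[G''{}_\lambda G'']=0$.
\end{defn}
The fields called $H$ and $J$ in \cite{HZ} correspond to our $G$ and $\sqrt{-1}J$.

\begin{lem}\label{lem:commute}
Let $\delta$ be an even derivation. If $\delta u=Tu$ and $\delta v=0$, then $[u_\lambda v]=0$.
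\end{lem}
\begin{proof}
We have $\delta[u_\lambda v]=-\lambda[u_\lambda v]$. Now compare degrees in $\lambda$.
\end{proof}

The next lemma is a version of the known fact that the $N=2$ relations follow from a few of them \cite{Fig93,Ge}.

\begin{lem}\label{lem:N2}
Let $G$ be an $N=1$ structure and $\sfq$ an even derivation of weight zero with $\sfq SG=0$. Suppose that $G=G'+G''$, where $\sfq G'=G'$ and $\sfq G''=-G''$, and that $G_{(0)}$ agrees with $S$ on $G'$ and $G''$. Then $J=G'_{(1)}G''$ is an $N=2$ structure extending $G$, with supercurrents $G',G''$.
\end{lem}
\begin{proof}
Put $L=\frac12SG$ and decompose the $N=1$ relations under $\sfq$. We get $[L_\lambda G']=(T+\frac32\lambda)G'$ and $[G'{}_\lambda G']=0$, the same for $G''$, and
$[G'{}_\lambda G'']+[G''{}_\lambda G']=2L+\frac c3\lambda^2$. By skew-symmetry the last identity means
\[ [G'{}_\lambda G'']=L+\tfrac12TJ+\lambda J+\tfrac c6\lambda^2 . \]
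The modes of $G'$ anticommute. Hence $G'_{(1)}J=0$ and
\[ G'_{(0)}J=-G'_{(1)}\bigl(L+\tfrac12TJ\bigr)=-\tfrac32G'-\tfrac12G'_{(0)}J . \]
Thus $[G'{}_\lambda J]=-G'$, and symmetrically $[G''{}_\lambda J]=G''$. The derivation $G_{(0)}-S$ kills $J$, so $[G_\lambda J]=SJ=G''-G'$ and $[SJ_\lambda J]=G$. The two remaining relations follow by applying $[J_{(l)},G'_{(1)}]=G'_{(l+1)}$ and $[L_{(l)},G'_{(1)}]=(\frac l2-1)G'_{(l)}$ to $G''$.
\end{proof}

\section{Preliminaries in geometry}\label{sec:geo}
Throughout, $M$ is connected and $E$ is a complexified Courant algebroid on $M$, with anchor $\pi$, Dorfman bracket $[\,,]$ and pairing $(\,,)$. Our pairing is twice that of \cite{HZ}. For a function $u$, the section $\cD u$ is defined by $(\cD u,A)=\pi(A)u$, so that $[A,B]+[B,A]=\cD(A,B)$.

\begin{defn}
A \emph{generalized metric} is an orthogonal decomposition $E=C_+\oplus C_-$ such that $\pi(C_\pm)=TM\otimes\CC$. We write $A_\pm$ for the components of a section and $n_\pm$ for the rank of $C_\pm$. A \emph{divergence} \cite{GF} is a $\CC$-linear map from sections of $E$ to functions such that $\dive(uA)=u\dive A+\pi(A)u$.
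\end{defn}
The restrictions of a divergence to $C_+$ and $C_-$ can be chosen independently. Put
\[ \Theta(A,B)=\dive[A,B]-\pi(A)\dive B+\pi(B)\dive A . \]
This is linear over functions in $B$. On an isotropic subbundle it is skew, hence a tensor. A positive density $\mu$ defines a divergence $\dive_\mu A=\mu^{-1}\mathrm{Lie}_{\pi(A)}\mu$, for which $\Theta=0$.

A \emph{frame} will mean a local frame $\{e_i\}$ of $E$ with $(e_i,e_j)=\delta_{ij}$, made of a frame of $C_+$ and a frame of $C_-$. The indices $a,b,c$ refer to $C_+$, the indices $p,q,r$ to $C_-$, and $i,j,k$ to both. Repeated indices are summed. We set
\[ f_{ijk}=([e_i,e_j],e_k),\qquad d_i=\dive e_i,\qquad\Theta_{ij}=\Theta(e_i,e_j). \]
Both $f_{ijk}$ and $\Theta_{ij}$ are totally skew.

\begin{defn}[{\cite[\S\S3--4]{SeV}}]
The \emph{generalized Ricci tensor} and \emph{scalar curvature} of $C_+$ are
\begin{align}
\Ric^+(A,B)&=\dive[B,A]_+-\pi(B)\dive A-\tr_{C_+}\bigl[[\,\cdot\,,B]_-,A\bigr]_+,\label{eq:ric}\\
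\cR^+&=\tfrac13f_{abc}f_{abc}+f_{abp}f_{abp}-4\pi(e_a)d_a-2d_ad_a,\label{eq:scal}
\end{align}
where $A$ is a section of $C_+$ and $B$ is a section of $C_-$. Exchanging $C_+$ and $C_-$ defines $\Ric^-(B,A)$ and $\cR^-$.
\end{defn}
It is shown in \cite{SeV} that $\Ric^\pm$ are tensors and that $\Ric^-(B,A)=\Ric^+(A,B)+\Theta(A,B)$. Our $\cR^+$ is $-2$ times the scalar curvature defined there.

\begin{defn}[\cite{Gu}]
An \emph{almost generalized K\"ahler structure} on a real exact Courant algebroid is a pair of commuting orthogonal almost complex structures $\cJ_1,\cJ_2$ such that $(-\cJ_1\cJ_2\,\cdot,\cdot)$ is positive definite. It is \emph{generalized K\"ahler} if the $\sqrt{-1}$-eigenbundles $L_1,L_2$ of $\cJ_1,\cJ_2$ are involutive.
\end{defn}
The $\pm1$-eigenbundles $C_\pm$ of $-\cJ_1\cJ_2$ form a generalized metric. They split into isotropic subbundles $C_\pm=\ell_\pm\oplus\bar\ell_\pm$, where $\ell_+=L_1\cap L_2$ and $\ell_-=L_1\cap\bar L_2$.

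The structure is generalized K\"ahler if and only if $\ell_+$ and $\ell_-$ are involutive. Necessity is clear. For sufficiency, note that $([A,B],C)$ is a skew tensor on $L_1=\ell_+\oplus\ell_-$ and on $L_2=\ell_+\oplus\bar\ell_-$, and that two of any three homogeneous arguments lie in the same summand.

\section{Sheaves of vertex algebras}\label{sec:sheaf}
In components, the construction of the chiral de Rham complex reads as follows.

\begin{prop}[{\cite{H08}, \cite[Prop.~2]{HZ}}]
There is a sheaf of SUSY vertex algebras $U=U^{\mathrm{ch}}(E)$ which contains the functions $u$ as even elements and the sections $A$ of $E$ as odd elements, and is generated by them subject to the following relations. The function $1$ is the vacuum, the products $uu'$ and $uA$ are the usual ones, $Su=\cD u$, and
\begin{gather*}
[u_\lambda u']=[A_\lambda u]=0,\qquad [SA_\lambda u]=\pi(A)u,\\
[A_\lambda B]=(A,B),\qquad [SA_\lambda B]=[A,B].
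\end{gather*}
\end{prop}
It follows that $[SA_\lambda SB]=S[A,B]+\lambda(A,B)$. The sheaf is graded by weight, with $U_0$ the functions and $U_{1/2}$ the sections of $E$. All local statements below are statements about stalks.

Fix a generalized metric. The elements of a frame generate an algebra $\cF$ of free fermions, with Virasoro vector $L_\cF=\frac12(Te_i)e_i$. Put
\[ P_i=Se_i+\tfrac12f_{ijk}e_je_k , \]
and let $\cB$ be the vertex subalgebra generated by the functions and the $P_i$. It is purely even.

\begin{lem}[cf.~\cite{GS}]
Multiplication gives an isomorphism $\cF\otimes\cB\cong U$, and $\cB$ is the commutant of $\cF$.
\end{lem}
\begin{proof}
Since $[(e_je_k)_\lambda e_l]=\delta_{kl}e_j-\delta_{jl}e_k$, each $P_i$ commutes with $\cF$. The functions, the $e_i$ and the $Se_i$ generate $U$ as a vertex algebra, so $\cF\otimes\cB\to U$ is a surjective homomorphism. The annihilation modes of the $e_i$ take any non-zero element of $\cF\otimes\cB$ to a non-zero element of $1\otimes\cB$, and their common kernel is $1\otimes\cB$. This gives injectivity and the last claim.
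\end{proof}
Expressions such as $f_{ijk}e_ie_je_k$ are read in this tensor product. The factorization depends on the frame, but the following automorphism does not.

\begin{lem}
There is a global involution $\sigma$ of the sheaf of vertex algebras $U$ which, in every frame, fixes $\cB$ and the $e_a$, and sends $e_p$ to $-e_p$.
\end{lem}
\begin{proof}
Define $\sigma$ using one frame. It acts by $\pm1$ on $C_\pm$. Let $e_i',P_i'$ come from another frame. Since the $e'_j$ are eigenvectors of $\sigma$, both $P_i'$ and $\sigma P_i'$ commute with them. The element $P'_i-\sigma P_i'$ is $\sigma$-odd of weight one, so it has the form $u_{ap}e_ae_p$. It commutes with the functions and with the $e_j'$, hence with the $e_a$. Thus $u_{ap}=0$, and $\sigma$ fixes $P'_i$.
\end{proof}

\begin{prop}\label{prop:G}
\leavevmode
\begin{enumerate}
\item The formula $\dive A=G_{(1)}A$ gives a bijection between global sections $G$ of weight $\frac32$ with $G_{(0)}=S$ and divergences. In any frame,
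\begin{equation}
G=e_iP_i-\tfrac16f_{ijk}e_ie_je_k-T(d_ie_i).
\label{eq:G}
\end{equation}
\item We have $SG\in 2L_\cF+\frac12T(\Theta_{ij}e_ie_j)+\cB$.
\item The operator $T$ is injective in positive weight.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $G_{(0)}=S$ then $[G_{(1)},u_{(-1)}]=(\cD u)_{(0)}$, so $A\mapsto G_{(1)}A$ is a divergence. Conversely, given a divergence, define $G$ locally by \eqref{eq:G}. Then $[e_i{}_\lambda G]=Se_i-(\lambda+T)d_i$, that is,
\begin{equation}
[G_\lambda e_i]=Se_i+\lambda d_i .
\label{eq:Ge}
\end{equation}
The odd derivation $G_{(0)}-S$ kills $\cF$, so it preserves the commutant $\cB$. As $\cB$ is even, it vanishes. Two solutions of \eqref{eq:Ge} differ by an odd element of $\cB$, so they are equal. This proves uniqueness, and shows that the local sections glue.

(2) We have $(SG)_{(0)}=2T$ and $(SG)_{(1)}A=\cD\dive A+G_{(1)}SA$. Using $[G_{(1)},B_{(0)}]=(SB)_{(1)}+(\dive B)_{(0)}$ and $B_{(0)}SA=-[A,B]$ we find
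\[ B_{(0)}G_{(1)}SA=(A,B)-\pi(A)\dive B+\dive[A,B]. \]
Therefore
\begin{equation}
\bigl((SG)_{(1)}A,B\bigr)=(A,B)+\Theta(A,B),
\label{eq:L1}
\end{equation}
and $[SG_\lambda e_i]=(2T+\lambda)e_i+\lambda\Theta_{ij}e_j$. The element $2L_\cF+\frac12T(\Theta_{jk}e_je_k)$ has the same bracket with $e_i$.

(3) Take the divergence of a density and put $L=\frac12SG$. Both $D=L_{(1)}$ and the weight operator satisfy $[D,v_{(l)}]=(Dv)_{(l)}-(l+1)v_{(l)}$ and $[D,S]=\frac12S$. Their difference is therefore a derivation commuting with $S$. By \eqref{eq:L1} it kills the sections of $E$, hence also their pairings, so it is zero. If $Tv=0$ then $v$ is central, so $L_{(1)}v=0$.
\end{proof}

Define
\[ G^\pm=\tfrac12(G\pm\sigma G),\qquad Q_\pm=G^\pm_{(0)}=\tfrac12(S\pm\sigma S\sigma),\qquad \cA^\pm=\ker Q_\mp . \]
By Proposition \ref{prop:G}, every pair of sections of weight $\frac32$ with $\sigma G^\pm=\pm G^\pm$ and $G^+_{(0)}+G^-_{(0)}=S$ arises in this way from a unique divergence. In a frame,
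\begin{equation}
\begin{aligned}
G^+&=e_aP_a-\tfrac16f_{abc}e_ae_be_c-\tfrac12f_{apq}e_ae_pe_q-T(d_ae_a),\\
G^-&=e_pP_p-\tfrac16f_{pqr}e_pe_qe_r-\tfrac12f_{pab}e_pe_ae_b-T(d_pe_p).
\end{aligned}
\label{eq:Gpm}
\end{equation}
Thus $G^\pm$ depends only on the restriction of the divergence to $C_\pm$, and exchanging $C_+$ with $C_-$ exchanges $G^+$ with $G^-$. The $\sigma$-odd and $\sigma$-even parts of Proposition \ref{prop:G}(2) are
\begin{align}
Q_+G^-+Q_-G^+&=T(\Theta_{ap}e_ae_p),\label{eq:odd}\\
Q_+G^++Q_-G^-&\in2L_\cF+\tfrac12T(\Theta_{ab}e_ae_b+\Theta_{pq}e_pe_q)+\cB.\label{eq:even}
\end{align}

\begin{prop}\label{prop:sectors}
$\cA^+$ and $\cA^-$ are commuting SUSY vertex subalgebras of $U$.
\end{prop}
\begin{proof}
Since $S^2=T$ commutes with $\sigma$, the derivations $Q_+$ and $Q_-$ anticommute and $T=Q_+^2+Q_-^2$. Hence $S$ preserves $\cA^\pm$. Now apply Lemma \ref{lem:commute} with $\delta=Q_+^2$.
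\end{proof}

\section{Riemannian setup}\label{sec:riem}
A metric $g$ and a closed three-form $H$ define the exact Courant algebroid $E=(TM\oplus T^*M)\otimes\CC$, with $(X+\xi,Y+\eta)=\xi(Y)+\eta(X)$ and
\[ [X+\xi,Y+\eta]=[X,Y]+\mathrm{Lie}_X\eta-\iota_Yd\xi+\iota_Y\iota_XH, \]
and the generalized metric $C_\pm=\{X^\pm=X\pm gX\}$. The generalized metric of an almost generalized K\"ahler structure is always of this form \cite{Gu}. A real function $\Phi$ defines the divergence $\dive_\mu$, where $\mu=e^{-2\Phi}\vol_g$.

Writing the Lie and exterior derivatives in terms of the Levi-Civita connection gives
\begin{equation}
([A,B],C)=(\nabla_{\pi A}B,C)-(\nabla_{\pi B}A,C)+(\nabla_{\pi C}A,B)+H(\pi A,\pi B,\pi C).
\label{eq:bracket}
\end{equation}
In particular $[X^\mp,Y^\pm]_\pm=(\nabla^\pm_XY)^\pm$, where $\nabla^\pm=\nabla\pm\frac12g^{-1}H$ are the Bismut connections. An orthonormal frame $\{v_a\}$ of $TM$ gives the frame $e_a=v_a^+/\sqrt2$, $e_p=\sqrt{-1}\,v_p^-/\sqrt2$ of $E$. With $\gamma_{abc}=g(\nabla^+_{v_a}v_b,v_c)$, formula \eqref{eq:bracket} becomes
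\begin{equation}
f_{pab}=\tfrac{\sqrt{-1}}{\sqrt2}\,\gamma_{pab},\qquad
f_{abc}=\tfrac1{\sqrt2}\bigl(\gamma_{abc}+\gamma_{bca}+\gamma_{cab}-H_{abc}\bigr).
\label{eq:f}
\end{equation}
The next formulas are known \cite{GF,SeV}. We derive them to fix the normalizations.

\begin{prop}\label{prop:riem}
We have $\cR^\pm=\pm\cR$, with $\cR$ as in \eqref{eq:scalar}. Both $\Ric^+(Y^+,X^-)$ and $\Ric^-(X^-,Y^+)$ are equal to
\[ \bigl(\Rc-\tfrac14H^2+2\nabla^2\Phi-\tfrac12d^*H-\iota_{\nabla\Phi}H\bigr)(X,Y). \]
Hence each of the equations $\Ric^\pm=0$ is equivalent to \eqref{eq:soliton}.
\end{prop}
\begin{proof}
The two Ricci tensors agree because $\Theta=0$. By \eqref{eq:ric},
\[ \Ric^+(Y^+,X^-)=\dive_\mu\nabla^+_XY-X\dive_\mu Y-\tr\bigl(Z\mapsto\nabla^+_{\nabla^-_ZX}Y\bigr). \]
Evaluate at a point where $\nabla X=\nabla Y=0$. There $\dive_\mu\nabla_XY-X\dive_\mu Y$ equals $(\Rc+2\nabla^2\Phi)(X,Y)$. The torsion part of the first term is $-(\frac12d^*H+\iota_{\nabla\Phi}H)(X,Y)$, and the trace is $\frac14H^2(X,Y)$.

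For $\cR^+$, evaluate at a point where all $\nabla v_a$ vanish. There $R=-2v_a(\dive_gv_a)$. By \eqref{eq:f}, the first two terms of \eqref{eq:scal} add up to $(\frac1{24}-\frac18)|H|^2$. Since $\sqrt2\,d_a=\dive_gv_a-2v_a\Phi$, the last two add up to $R+4\Delta\Phi-4|d\Phi|^2$. In $\cR^-$ the factors $\sqrt{-1}$ change the sign of each term.
\end{proof}

\section{Ricci-flatness as commutativity of the sectors}\label{sec:11}
We return to an arbitrary Courant algebroid with a generalized metric and a divergence. The Ricci tensors define two sections of weight one,
\[ \rho^+=\Ric^+(e_a,e_p)\,e_pe_a,\qquad\rho^-=\Ric^-(e_p,e_a)\,e_ae_p . \]

\begin{thm}\label{thm:11}
We have
\begin{equation}
[G^+{}_\lambda G^-]=(\lambda+T)\rho^--\lambda\rho^+ .
\label{eq:ope}
\end{equation}
The section $G^\pm$ is an $N=1$ structure if and only if $\Ric^\pm=0$. In that case $G^\pm\in\cA^\pm$, the function $\cR^\pm$ is constant, and the central charge is $c_\pm=\frac32(n_\pm+\cR^\pm)$. In particular, $G^+$ and $G^-$ are commuting $N=1$ structures if and only if $\Ric^+=\Ric^-=0$.
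\end{thm}
\begin{proof}
We compute the mixed bracket, then the central term, and then deduce the $N=1$ relations. The commutator formula gives
\begin{align}
G_{(1)}(AB)&=[A,B]+(\dive A)B-(\dive B)A,\label{eq:G1}\\
G_{(2)}(Av)&=(SA)_{(1)}v+2(\dive A)_{(0)}v\qquad(v\in U_1).\label{eq:G2}
\end{align}

\smallskip\noindent(1) \textbf{The mixed bracket.}
The bracket $[G^+{}_\lambda G^-]$ is $\sigma$-odd. Hence $G^+_{(2)}G^-=0$, and $G^+_{(1)}G^-$ has the form $u_{ap}e_ae_p$. Skew-symmetry gives $Q_+G^--Q_-G^+=T(G^+_{(1)}G^-)$. Together with \eqref{eq:odd}, this shows that
\[ Q_-G^+=T(y_{ap}e_ae_p) \]
for some functions $y_{ap}$. To find them we apply $e_{a(1)}$. Since $Q_-$ is a derivation and $e_{a(1)}G^+=-d_a$, we get
\[ y_{ap}e_p=(Q_-e_a)_{(1)}G^++Q_-d_a=G^+_{(1)}Q_-e_a+(\cD d_a)_- . \]
By \eqref{eq:Gpm}, $Q_-e_a=-[e_p,e_a]_+\,e_p$. As this is $\sigma$-odd, $G^+_{(1)}Q_-e_a$ is the $C_-$ component of $G_{(1)}Q_-e_a$. Now \eqref{eq:G1} gives
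\[ y_{aq}=-f_{pab}f_{bpq}-\dive[e_q,e_a]_++\pi(e_q)d_a=-\Ric^+(e_a,e_q). \]
Exchanging the two sectors as well, we have shown that
\begin{equation}
Q_-G^+=T\rho^+,\qquad Q_+G^-=T\rho^- .
\label{eq:QG}
\end{equation}
Since $T$ is injective, $G^+_{(1)}G^-=\rho^--\rho^+$, which proves \eqref{eq:ope}. For the same reason, $G^+\in\cA^+$ if and only if $\Ric^+=0$.

\smallskip\noindent(2) \textbf{The central term.}
Substituting the definition of $P_a$ in \eqref{eq:Gpm} gives
\begin{equation}
G^+=e_aSe_a+\tfrac13f_{abc}e_ae_be_c+f_{abp}e_ae_be_p-T(d_ae_a).
\label{eq:Gplus}
\end{equation}
By \eqref{eq:G2} we have $G_{(2)}(e_aSe_a)=n_+-2\pi(e_a)d_a$ and $G_{(2)}(A(BC))=([A,B],C)$. Also $G_{(2)}TA=2\dive A$. Adding the four contributions,
\[ G^+_{(2)}G^+=G_{(2)}G^+=n_++\cR^+ . \]

\smallskip\noindent(3) \textbf{The $N=1$ relations.}
If $G^+$ is an $N=1$ structure then $Q_+G^+=SG^+$. So $G^+\in\cA^+$ and $\Ric^+=0$.

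Conversely, suppose that $\Ric^+=0$. Then $G^+\in\cA^+$, so $\cR^+\in\cA^+$ by (2). This says $(\cD\cR^+)_-=0$. Since $C_-$ surjects onto the tangent bundle, $\cR^+$ is constant. Skew-symmetry now gives $G^+_{(1)}G^+=0$, and so
\[ [G^+{}_\lambda G^+]=SG^++\tfrac{c_+}3\lambda^2 . \]
The operator $(SG^+)_{(0)}=2Q_+^2$ equals $2T$ on $\cA^+$. We may therefore write $[SG^+{}_\lambda G^+]=2TG^++\lambda v+\lambda^2w$. Applying $S$ to the previous display and using skew-symmetry, we obtain
\[ 4TG^+-Tv+\bigl(\lambda^2+(\lambda+T)^2\bigr)w=TG^+ . \]
Thus $w=0$ and $v=3G^+$.
\end{proof}

With Proposition \ref{prop:riem} this gives the following.
\begin{cor}
The sections $G^\pm$ attached to $(g,H,\Phi)$ are commuting $N=1$ structures if and only if \eqref{eq:soliton} holds. Their central charges are then $\frac32(\dim M\pm\cR)$. For $H=0$ and $\Phi=0$, the condition is that $g$ be Ricci-flat, and both central charges are $\frac32\dim M$.
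\end{cor}

\section{\texorpdfstring{$N=2,2$}{N=2,2} superconformal structure}\label{sec:22}
Let $C_+=\ell\oplus\bar\ell$ be a splitting into isotropic subbundles of rank $m$. Choose dual local frames $\{\epsilon_\alpha\}$ of $\ell$ and $\{\epsilon^\alpha\}$ of $\bar\ell$, and take the $e_a$ to be constant linear combinations of them. Put $\sfj=\epsilon_\alpha\epsilon^\alpha$. A change of frame by a matrix $\kappa$ adds $\tr(\kappa^{-1}T\kappa)=T\log\det\kappa$ to $\sfj$, so the derivation $\sfq=\sfj_{(0)}$ is globally defined, as in \cite{HZ}. It acts by $1$ on $\ell$, by $-1$ on $\bar\ell$, and by $0$ on $C_-$ and $\cB$. We call its eigenvalues \emph{charges}.

\begin{defn}
An $N=2$ structure extending $G^+$ is \emph{compatible} with the splitting if its supercurrents $G'$ and $G''$ have charges $1$ and $-1$. The same definition applies to $G^-$ and a splitting of $C_-$.
\end{defn}

\begin{thm}\label{thm:2}
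Suppose that
\begin{enumerate}
\item[(i)] $\ell$ and $\bar\ell$ are involutive,
\item[(ii)] $\Ric^+=0$,
\item[(iii)] $\Theta$ vanishes on $\ell\times\ell$ and on $\bar\ell\times\bar\ell$.
\end{enumerate}
Then $G^+$ extends to a compatible $N=2$ structure $J^+\in\cA^+$. It is given locally by
\begin{equation}
J^+=\epsilon_\alpha\epsilon^\alpha-S\zeta,\qquad
\zeta=[\epsilon_\alpha,\epsilon^\alpha]+(\dive\epsilon_\alpha)\epsilon^\alpha-(\dive\epsilon^\alpha)\epsilon_\alpha .
\label{eq:J}
\end{equation}
If $\pi$ is injective on $C_+$, the three conditions are also necessary for a compatible extension to exist.
\end{thm}
Condition (iii) is automatic for the divergence of a density. It plays the role of the holomorphicity condition in \cite{AAG1}.

\begin{proof}
(1) \textbf{Charges.}
By \eqref{eq:Gpm}, $G^+$ has components of charge $\pm1,\pm3$, and $G^-$ has components of charge $0,\pm2$. The coefficients of the components of charge $\pm3$ and $\pm2$ are multiples of
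\[ ([\epsilon^\alpha,\epsilon^\beta],\epsilon^\gamma),\quad([\epsilon_\alpha,\epsilon_\beta],\epsilon_\gamma),\quad([\epsilon^\alpha,\epsilon^\beta],e_p),\quad([\epsilon_\alpha,\epsilon_\beta],e_p). \]
Since $\ell^\perp=\ell\oplus C_-$ and $\bar\ell^\perp=\bar\ell\oplus C_-$, these components vanish if and only if (i) holds. When they do, $Q_-G^-$ has charge zero. Then \eqref{eq:even} shows that $Q_+G^+$ has charge zero if and only if (iii) holds.

\smallskip\noindent(2) \textbf{Sufficiency.}
By Theorem \ref{thm:11}, $G^+$ is an $N=1$ structure in $\cA^+$. By (1), it is the sum of components $G',G''$ of charges $1,-1$, and $SG^+=Q_+G^+$ has charge zero. Since $Q_-$ preserves charge, $G'$ and $G''$ lie in $\cA^+$, where $G^+_{(0)}=S$. Lemma \ref{lem:N2} now gives the global $N=2$ structure $J^+=G'_{(1)}G''\in\cA^+$.

By \eqref{eq:G1}, $\sfj_{(1)}G=G_{(1)}\sfj=\zeta$. So skew-symmetry gives $S\sfj=-\sfq G+T\zeta$, and $S(\sfj-S\zeta)=G''-G'=SJ^+$. As $S^2$ is injective, \eqref{eq:J} follows.

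\smallskip\noindent(3) \textbf{Necessity.}
Let $J^+$ be a compatible extension. Theorem \ref{thm:11} gives (ii). The $N=2$ relations say that $Q_+$ agrees with $S$ on $G^+$ and $J^+$, so $G',G''\in\cA^+$. Let $\nu=\nu_{pab}e_pe_ae_b$, with $\nu_{pab}$ skew in $a,b$, be the component of $G^-$ of charge $2$ or of charge $-2$. Separating charges in $Q_-G'=Q_-G''=0$ gives $\nu_{(0)}G^+=0$. Thus $\nu_{(0)}$ anticommutes with $Q_+$. Applying this to a function $u$, we get
\[ 0=\nu_{(0)}(\cD u)_+=2\nu_{pab}\,(\pi(e_b)u)\,e_pe_a . \]
The vector fields $\pi(e_b)$ are linearly independent, so $\nu=0$. Also $G^+=G'+G''$ has no component of charge $\pm3$. Hence (i) holds. Finally $Q_+G^+=G'_{(0)}G''+G''_{(0)}G'$ has charge zero, which gives (iii).
\end{proof}

We can now prove the sharp form of \cite[Thm.~2]{HZ}. Let $\mathcal V_c$ denote the universal $N=2$ vertex algebra of central charge $c$.

\begin{thm}\label{thm:22}
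Let $(\cJ_1,\cJ_2)$ be an almost generalized K\"ahler structure on a manifold $M$ of dimension $2m>0$, with metric $g$ and three-form $H$. Let $\Phi$ be a real function and $G^\pm$ the sections attached to $(g,H,\Phi)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G^+$ and $G^-$ extend to $N=2$ structures compatible with $C_\pm=\ell_\pm\oplus\bar\ell_\pm$.
\item[(b)] $(\cJ_1,\cJ_2)$ is generalized K\"ahler and the soliton equations \eqref{eq:soliton} hold.
\end{enumerate}
In this case the two structures commute and define an injective homomorphism
\[ \mathcal V_{c_+}\otimes\mathcal V_{c_-}\longrightarrow\Gamma\bigl(M,U^{\mathrm{ch}}(E)\bigr),\qquad c_\pm=\tfrac32(\dim M\pm\cR). \]
\end{thm}
\begin{proof}
(1) \textbf{The equivalence.}
Here $\Theta=0$, and $\pi$ is injective on both $C_+$ and $C_-$. Apply Theorem \ref{thm:2} in each sector. The two conditions (i) say that the structure is generalized K\"ahler, and (ii) is \eqref{eq:soliton} by Proposition \ref{prop:riem}. The sectors commute by Proposition \ref{prop:sectors}, and the central charges are those of Theorem \ref{thm:11}.

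\smallskip\noindent(2) \textbf{Injectivity.}
The algebra $\mathcal V_c$ is simple for every real $c\ge3$ \cite{GK}. Since $c_++c_-=6m$, one of the two factors is simple. The kernel is then the tensor product of that factor with an ideal of the other. So it suffices to prove injectivity on each factor, say on $\mathcal V_{c_+}$, and we may do this locally.

Suppose first that $\pi(\zeta)$ vanishes identically, so that $\zeta$ is a one-form. Both $J^+$ and $\sfj$ are fixed by $\sigma$, so $(S\zeta)_{(0)}=[\zeta,\cdot\,]$ preserves $C_+$. It also takes values in $T^*M\otimes\CC$, so it kills $C_+$. Therefore
\[ \tfrac13c_+=J^+_{(1)}J^+=m-2([\zeta,\epsilon_\alpha],\epsilon^\alpha)+(\zeta,\zeta)=m, \]
and $\mathcal V_{c_+}$ is simple.

Otherwise, work near a point where $\pi(\zeta)\neq0$. There $E$ is isomorphic to the untwisted Courant algebroid, and $U$ is the $bc$-$\beta\gamma$ system \cite{MSV,H08}. Filter it by giving degree $0$ to functions, degree $1$ to fermions and degree $3$ to the fields $\beta_s=S(\partial/\partial x^s)$, with $T$ preserving degrees. The associated graded algebra is a supercommutative algebra of differential polynomials. The class of $SA$ in degree $3$ is $\beta(A)=\pi(A)^s\beta_s$. By \eqref{eq:Gplus} and \eqref{eq:J}, the symbols of $G'$, $G''$, $J^+$ and $SG^+$ are
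\[ \epsilon_\alpha\,\beta(\epsilon^\alpha),\qquad\epsilon^\alpha\beta(\epsilon_\alpha),\qquad-\beta(\zeta),\qquad2\beta(\epsilon_\alpha)\beta(\epsilon^\alpha). \]
The third is a non-zero linear form, and the fourth a non-degenerate quadratic form, in $2m\geq2$ variables. So the four symbols have independent differentials at a generic value of $\beta$. They are then algebraically independent together with all their $T$-derivatives, because the Jacobian matrix of these derivatives is block triangular. Hence the PBW basis of $\mathcal V_{c_+}$ has linearly independent image.
\end{proof}

\begin{ex}
Every steady gradient K\"ahler--Ricci soliton satisfies (b), with $H=0$. For the cigar
\[ g=k\,\frac{dx^2+dy^2}{1+x^2+y^2},\qquad e^{-2\Phi}=1+x^2+y^2, \]
evaluation at the origin gives $\cR=-4/k$. Thus $c_\pm=3\mp6/k$, the central charges of the supersymmetric cosets $SU(2)/U(1)$ and $SL(2,\mathbb R)/U(1)$ at level $k$.
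\end{ex}
\begin{ex}
Every diagonal Hopf surface has generalized K\"ahler structures solving \eqref{eq:soliton} \cite[Thm.~1.1]{SU}. These are compact examples with $H\ne0$, a situation which the hypothesis of \cite{HZ} excludes.
\end{ex}

\section{Special holonomy}\label{sec:hol}
We first describe the flat models. Let $V=\CC^n$, with orthonormal basis $\{e_a\}$, and let $F(V)$ be its algebra of free fermions. We identify forms with polynomials in the $e_a$, so that $\mathfrak{so}(V)=\wedge^2V=F(V)_1$. Let $K\subset SO(n)$ be one of the groups in the table below, with complexified Lie algebra $\fk$, and let $\cC\subset F(V)$ be the commutant of $\fk$.

The currents in $\fk$ have level one. Subtracting their Sugawara vector from the Virasoro vector of $F(V)$ gives the conformal vector $\omega$ of $\cC$, and its modes $t_l=\omega_{(l+1)}$ act unitarily on $F(V)$ \cite{GKO}. By the Sugawara formulas, $t_0$ acts on $V$ by the scalar $h$ in the table, and $\omega$ has central charge $nh$.
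\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
K&n&h&\text{generators in }\cC&\text{algebra}\\\hline
SU(m),\ m\ge2&2m&\frac1{2m}&\sfj,\ \epsilon_1\cdots\epsilon_m,\ \epsilon^1\cdots\epsilon^m&\text{Odake}\\
Sp(m)&4m&\frac3{4(m+2)}&\text{three K\"ahler forms}&N=4\\
G_2&7&\frac1{10}&\varphi,\ X=-5\omega&\mathrm{SV}_0\\
Spin(7)&8&\frac1{16}&X=8\omega&\mathrm{SV}_{Spin(7)}
\end{array}
\]
Here $\varphi=\frac16\varphi_{abc}e_ae_be_c$ is the $G_2$ three-form. The \emph{flat model} is the tensor product of $F(V)$ with $n$ free bosons $b_a$, with supercurrent $G^\flat=e_ab_a$. The algebra in the last column is realized in it by $G^\flat$, the listed elements of $\cC$, and their superpartners \cite{Od,ShV,Fig96}.

The defining relations of these algebras are the $\Lambda$-brackets of the generators, together with the null relations in the Odake and $G_2$ cases; see \cite{Od}, \cite[\S2]{EHKZ} and the appendix. They are of three kinds:
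\begin{enumerate}
\item[(R1)] $G$ is an $N=1$ structure of central charge $\frac32n$;
\item[(R2)] $[SG_\lambda w]=2[\omega_\lambda w]$ for $w\in\cC$;
\item[(R3)] identities $\Xi G+w=0$ which hold in the flat model, where $w\in\cC$ and $\Xi$ is a non-commutative polynomial in $T$ and the modes of $\cC$.
\end{enumerate}
Indeed, by skew-symmetry each $G_{(l)}w$ has the form $\Xi G$, and this includes $Sw=G_{(0)}w$. The brackets $[w_\lambda w']$, $[G_\lambda w]$ and $[Sw_\lambda w']$ and the null relations are at most linear in $G$ and $S\cC$, so they are of type (R3). The brackets between superpartners follow by applying $S$.

Now let $n_+=n$. A \emph{$K$-structure} on $C_+$ is a reduction to $K$ of its bundle of orthonormal frames. Write $\fk\wedge V\subset\wedge^3V$ for the span of the $x\wedge v$ with $x\in\fk$ and $v\in V$.

\begin{defn}
A $K$-structure is \emph{admissible} if in its frames $f_{pab}e_ae_b$ takes values in $\fk$ for each $p$. For $K=SU(m)$ and $Sp(m)$ we also require that $f_{abc}e_ae_be_c$ take values in $\fk\wedge V$.
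\end{defn}

\begin{lem}\label{lem:forms}
For $SU(m)$ and $Sp(m)$, the space $\fk\wedge V$ consists of the forms of type $(2,1)+(1,2)$ for the complex structure, respectively for all three complex structures. For $G_2$ it is the orthogonal complement of $\varphi$. For $Spin(7)$ it is $\wedge^3V$.
\end{lem}
\begin{proof}
In each case $\fk\wedge V$ is contained in the stated space. For $SU(m)$, consider $\epsilon_\alpha\wedge\epsilon_\beta\wedge\epsilon^\gamma$ with $\alpha\neq\beta$. We may assume $\beta\ne\gamma$, and then $\epsilon_\beta\wedge\epsilon^\gamma\in\fk$. The conjugate forms are treated alike.

For $Sp(m)$, write $V=\CC^2\otimes\CC^{2m}$. The stated space is the spin $\frac12$ part of $\wedge^3V$ under $\mathfrak{sl}_2$, and $\fk$ is the invariant part of $\wedge^2V$. The claim holds because the spin $\frac12$ part of $(\CC^2)^{\otimes3}$ is spanned by tensors that are skew in two slots.

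For $G_2$ and $Spin(7)$, the irreducible summands of $\wedge^3V$ have dimensions $1,7,27$ and $8,48$. The summand of dimension $n$ consists of the contractions $\iota_v\psi$ of the invariant four-form $\psi$. It is not orthogonal to $\fk\wedge V$, because $\psi$ acts invertibly on $\wedge^2V$. So it is contained in $\fk\wedge V$. The largest summand is also contained in it, since $\dim(\fk\wedge e_1)\ge\dim\fk-n+1>n$.
\end{proof}

\begin{thm}\label{thm:hol}
An admissible $K$-structure on $C_+$ embeds $\cC$ in the global sections of $\cA^+$. It also determines the restriction to $C_+$ of a divergence, such that $\Ric^+=0$ and the following holds.
\begin{enumerate}
\item[(a)] If $K\ne G_2$, then $G^+$ and $\cC$ satisfy {\rm(R1)--(R3)}.
\item[(b)] If $K=G_2$, then $\sfa=\frac16f_{abc}\varphi_{abc}$ is constant, and $G^+,\varphi,X$ satisfy the relations of $\mathrm{SV}_{\sfa}$, with central charge $\frac{21}2+3\sfa^2$.
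\end{enumerate}
The same holds for $C_-$, and algebras obtained in opposite sectors commute.
\end{thm}
\begin{proof}
The last assertion follows from Proposition \ref{prop:sectors}. We prove the rest in five steps.

\smallskip\noindent(1) \textbf{The commutant.}
A $K$-frame embeds $F(V)$, and hence $\cC$, in $U$. By \eqref{eq:Gpm} and admissibility, $G^-$ involves the $e_a$ only through currents in $\fk$. So $\cC$ commutes with $G^-$, and lies in $\cA^+$.

Let $\cO$ be the commutative vertex algebra generated by the functions. If $e'_a=\kappa_{ba}e_b$ is another $K$-frame, then on $F(V)\otimes\cO$ we have $e'_a(z)=\kappa_{ba}(z)e_b(z)$, where $\kappa(z)=e^{zT}\kappa\in K_\CC(\cO[[z]])$. The arc group $K_\CC[[z]]$ acts on the Clifford algebra of $V((z))$ and preserves the annihilators $V[[z]]$, so it acts on the Fock module $F(V)$. The image of $w\in F(V)$ in the new frame is $\kappa(z)\cdot(w\otimes1)$. In bounded weight the action factors through a connected algebraic group, and the element $xz^l$ of its Lie algebra acts as $x_{(l)}$. These operators kill $\cC$. Hence the embedding of $\cC$ does not depend on the frame.

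\smallskip\noindent(2) \textbf{The divergence.}
By admissibility and Lemma \ref{lem:forms}, $-\frac16f_{abc}e_ae_be_c$ is the sum of $\alpha\varphi$ and a function with values in $\fk\wedge V$. Here $\alpha=-\sfa/7$ if $K=G_2$. In the other cases all terms containing $\alpha$ are to be omitted. For $x\in\fk$ and $v\in V$, skew-symmetry gives $x\wedge v=x_{(-1)}v-T(x_{(0)}v)$. Hence, for any divergence, \eqref{eq:Gpm} can be written locally as
\[ G^+=\alpha\varphi+Z_ae_a+u_aTe_a . \]
Here the $u_a$ are functions. The $Z_a$ are even operators built from modes of $\cB$, of the $e_p$ and of $\fk$, so they commute with all modes of $\cC$. Replacing $d_a$ by $d_a+u_a$ removes the last term and adds $-(Tu_a)_{(-1)}$ to $Z_a$. For this choice,
\begin{equation}
G^+=\alpha\varphi+\Gamma,\qquad\Gamma=Z_ae_a .
\label{eq:Gamma}
\end{equation}
Since $t_1V=0$ and $t_1\varphi\in\cC_{1/2}=0$, we obtain
\begin{equation}
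t_1G^+=0,\qquad t_0G^+=hG^++(\tfrac32-h)\alpha\varphi .
\label{eq:primary}
\end{equation}
A change of divergence adds $TA$ to $G^+$, for a section $A$ of $C_+$, and $t_1TA=2hA$. So the equation $t_1G^+=0$ determines the divergence on $C_+$, and the local choices glue. On $C_-$ we choose it arbitrarily.

\smallskip\noindent(3) \textbf{Ricci-flatness.}
The operator $Q_-$ commutes with $t_1$. By \eqref{eq:QG} and \eqref{eq:primary},
\[ 0=Q_-t_1G^+=t_1T\rho^+=2h\rho^+ . \]
Thus $\Ric^+=0$, and $G^+\in\cA^+$ is an $N=1$ structure by Theorem \ref{thm:11}.

If $K=G_2$, then $\varphi_{(l)}V=0$ for $l\ge1$, $\varphi_{(1)}\varphi=0$ and $\varphi_{(2)}\varphi=-7$. So $\varphi_{(1)}G^+=0$ and $\varphi_{(2)}G^+=-7\alpha$. The function $\alpha$ therefore lies in $\cA^+$, and is constant. It follows that $G^+_{(1)}\varphi=0$ and $G^+_{(2)}\varphi=-7\alpha$.

\smallskip\noindent(4) \textbf{The Virasoro vector.}
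Put $L=\frac12SG^+$. By \eqref{eq:primary}, $G^+_{(1)}\omega=t_0G^+$ and $G^+_{(2)}\omega=0$. The $N=1$ relations give $L_{(2)}=(G^+_{(1)})^2$ and $2L_{(3)}=[G^+_{(1)},G^+_{(2)}]$. Hence
\begin{equation}
L_{(2)}\omega=0,\qquad2L_{(3)}\omega=\tfrac23hc_+-7(\tfrac32-h)\alpha^2 .
\label{eq:Lomega}
\end{equation}
Let $\theta=\frac14\Theta_{ab}e_ae_b$. By \eqref{eq:even} and (1), the element $L-\omega-T\theta$ commutes with $\cC$. The first equation in \eqref{eq:Lomega} then gives $0=\theta_{(1)}\omega=t_0\theta-Tt_1\theta$. The two terms lie in $\cF_1\otimes\cB_0$ and $\cF_0\otimes\cB_1$, so $t_0\theta=0$. By unitarity, applied pointwise, $t_{-1}\theta=0$. Since $t_{-1}=T$ on $\cC$, Lemma \ref{lem:commute} shows that $\theta$ commutes with $\cC$. This proves (R2).

In particular $2L_{(3)}\omega=nh$. Now \eqref{eq:Lomega} gives $c_+=\frac32n$ if $K\ne G_2$, and $c_+=\frac{21}2+147\alpha^2=\frac{21}2+3\sfa^2$ if $K=G_2$.

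\smallskip\noindent(5) \textbf{The linear relations.}
Suppose that $\Xi G^\flat+w=0$ in the flat model. We claim that $\Xi\Gamma+w=0$. Since $\Xi G^\flat$ is linear in the bosons, $w=0$. In both algebras the operator $T'=T-t_{-1}$ commutes with the modes of $\cC$. So we can write $\Xi=\sum_{s=0}^l(T')^s\,\Xi_s$, where the $\Xi_s$ are polynomials in those modes. The coefficient of $T^lb_a$ in $\Xi G^\flat$ is $\Xi_le_a$, so $\Xi_lV=0$. By descending induction, $\Xi_sV=0$ for all $s$. Then \eqref{eq:Gamma} gives
\[ \Xi\Gamma=\sum_s(T')^sZ_a\,\Xi_se_a=0 . \]
If $K\ne G_2$ then $\Gamma=G^+$, and this is (R3). If $K=G_2$, we have shown that $\Gamma=G^+-\alpha\varphi$ satisfies the linear relations of $\mathrm{SV}_0$. In Appendix \ref{app} we check that these become the relations of $\mathrm{SV}_{\sfa}$ when written in terms of $G^+$.
\end{proof}

\begin{cor}\label{cor:hol}
Let $g$ be a metric and $H$ a closed three-form, and suppose that $\nabla^+$ has holonomy contained in $K$. For $K=SU(m)$ or $Sp(m)$, assume also that $H$ has type $(2,1)+(1,2)$ for the corresponding complex structures. Then the global sections of $\cA^+$ contain a copy of the Odake algebra, the $N=4$ algebra, $\mathrm{SV}_{\sfa}$ or $\mathrm{SV}_{Spin(7)}$, according to $K$. For $G_2$ the parameter is
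\[ \sfa=-\tfrac1{6\sqrt2}H_{abc}\varphi_{abc}. \]
Under the same hypotheses on $\nabla^-$, possibly for another group, there is a copy of the corresponding algebra in $\cA^-$, and the two commute.
\end{cor}
\begin{proof}
In a $K$-frame, $\gamma_{abc}$ takes values in $\fk$ in its last two indices. By \eqref{eq:f}, the same is true of $f_{pab}$, and $f_{abc}\equiv-H_{abc}/\sqrt2$ modulo $\fk\wedge V$. Now apply Lemma \ref{lem:forms} and Theorem \ref{thm:hol}. The minus sector differs only by constant factors and the sign of $H$.
\end{proof}

\begin{ex}
For $H=0$ we obtain two commuting Shatashvili--Vafa algebras of central charge $12$ on every manifold with holonomy in $Spin(7)$.
\end{ex}
\begin{ex}
The conjecture in \cite[\S1]{DGG} concerns seven-manifolds with $dH=0$ and a $\nabla^+$-parallel spinor, hence a $\nabla^+$-parallel $G_2$-structure. The component of $H$ along $\varphi$ is $\frac16\tau_0\varphi$, where the scalar torsion $\tau_0$ is $\frac{12}7$ times the Dirac eigenvalue of the spinor. Corollary \ref{cor:hol} gives the conjectured copy of $\mathrm{SV}_{\sfa}$, with $\sfa=-7\tau_0/(6\sqrt2)$.
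\end{ex}
\begin{ex}
By \cite[\S\S5--6]{HZ}, a generalized Calabi-Yau metric manifold satisfies the hypotheses of Corollary \ref{cor:hol} in both sectors, with $K=SU(m)$. We recover two commuting $N=2$ structures of central charge $\frac32\dim M$, and see that they extend to commuting Odake algebras in every dimension $2m\ge4$.
\end{ex}
\begin{ex}
Let $E$ be the string algebroid $TM\oplus\mathrm{ad}\,P\oplus T^*M$ defined by a three-form $H$ and a connection with curvature $F$ solving the heterotic Bianchi identity \cite{GF,AAG2}. Take $C_+=\{X+gX\}$ and $C_-=C_+^\perp$. Formula \eqref{eq:bracket} still holds on $TM\oplus T^*M$, and the $\mathrm{ad}\,P$ component of $[X^+,Y^+]$ is a constant multiple of $F(X,Y)$. So the statement of Corollary \ref{cor:hol} for $\cA^+$ remains true provided that $F$ is an instanton, that is, a section of $\fk\otimes\mathrm{ad}\,P$. For $G_2$ this is the extension anticipated in \cite{DGG}. For $SU(m)$ it gives an $N=2$ structure as in \cite[Thm.~1.1]{AAG2}, without the assumption that the Lee form is closed.
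\end{ex}

\section{Discussion}\label{sec:disc}
Any generalized metric defines two commuting subalgebras $\cA^\pm$ of the chiral de Rham complex. They contain the supercurrents $G^\pm$ exactly when the generalized Ricci tensors vanish, and the extended supersymmetry then comes from the structure group of $C_\pm$. We have not settled the following questions.
\begin{itemize}
\item Our necessary conditions concern supercurrents that are homogeneous for the involution $\sigma$. We have not classified arbitrary pairs of commuting $N=1$ structures in $U^{\mathrm{ch}}(E)$.
\item Theorem \ref{thm:hol} gives the defining relations of each algebra. For $\sfa=0$ or $K\ne G_2$, it also gives every relation of the flat model that is linear in $G$. We do not know whether the subalgebra generated is then always isomorphic to the flat one.
\item On a soliton, the minus sector commutes with the supercurrents of the plus sector, so its $N=2$ algebra acts on their BRST cohomology. It would be interesting to compute this half-twisted model, and the elliptic genus proposed in \cite{HZ}, for the solitons of \cite{SU}.
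\end{itemize}

\appendix
\section{The deformed Shatashvili--Vafa algebra}\label{app}
The SUSY vertex algebra $\mathrm{SV}_{\sfa}$ of \cite{FG} has generators $G,\varphi,X$. We follow \cite[\S4.2]{DGG}, restoring a factor $SX$ omitted there from $[X_\lambda SX]$. The vector $G$ is an $N=1$ structure of central charge $\frac{21}2+3\sfa^2$, and (R2) holds for $w=\varphi,X$, with $\omega=-X/5$. The brackets
\begin{gather*}
[\varphi_\lambda\varphi]=6X-\tfrac72\lambda^2,\qquad[\varphi_\lambda X]=-\tfrac52(T+3\lambda)\varphi,\\
[X_\lambda X]=-5(T+2\lambda)X+\tfrac{35}{24}\lambda^3
\end{gather*}
are those of $\cC$. The other components of the $\Lambda$-brackets, and the null relation, are
\begin{align*}
[G_\lambda\varphi]&=S\varphi+\tfrac12\sfa\lambda^2,\\
[G_\lambda X]&=SX-\tfrac12\lambda G+\sfa\lambda\varphi,\\
[\varphi_\lambda S\varphi]&=-\tfrac32(T+2\lambda)G-3SX+3\sfa(T+2\lambda)\varphi,\\
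[X_\lambda S\varphi]&=-3\lambda S\varphi-3\varphi G+\sfa\bigl(3(T+2\lambda)X-\tfrac54\lambda^3\bigr),\\
[\varphi_\lambda SX]&=\tfrac12(9\lambda-T)S\varphi+3\varphi G+\sfa\bigl(3(T+2\lambda)X-\tfrac54\lambda^3\bigr),\\
[X_\lambda SX]&=\tfrac14(T^2-9T\lambda-9\lambda^2)G+(\tfrac12T-5\lambda)SX+4XG\\
&\qquad+\sfa\bigl(\tfrac47X\varphi-(\tfrac{27}{14}T^2+3T\lambda+3\lambda^2)\varphi\bigr),\\
0&=4GX-2\varphi S\varphi-4TSX-T^2G+\tfrac17\sfa(9T^2\varphi-8\varphi X).
\end{align*}

For $\sfa=0$ these seven identities hold in the flat model \cite{ShV,Fig96}. By step (5) in the proof of Theorem \ref{thm:hol}, they hold in $U$ with $\sfa=0$ and with $G$, $S\varphi$, $SX$ replaced by
\[ \Gamma=G^+-\alpha\varphi,\qquad\Gamma_{(0)}\varphi=S\varphi-6\alpha X,\qquad\Gamma_{(0)}X=SX+\tfrac52\alpha T\varphi . \]
Substitute these expressions, use $\varphi\varphi=3TX$, and move the terms containing $\alpha$ to the right hand side. In the order above, their coefficients are
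\begin{gather*}
-\tfrac72\lambda^2,\qquad(\tfrac12-\tfrac{15}2)\lambda\varphi,\qquad
\bigl(\tfrac32(T+2\lambda)-\tfrac{15}2T-15(T+3\lambda)\bigr)\varphi,\\
\bigl(18\lambda+9T-30(T+2\lambda)\bigr)X+\tfrac{35}4\lambda^3,\\
\bigl(3T-27\lambda-9T-15(\lambda+T)\bigr)X+\tfrac{35}4\lambda^3,\\
\bigl(-\tfrac14(T^2-9T\lambda-9\lambda^2)+\tfrac52(\tfrac12T-5\lambda)T+\tfrac{25}4(\lambda+T)(2T+3\lambda)\bigr)\varphi-4X\varphi,\\
(12-4)\varphi X+(1-10)T^2\varphi .
\end{gather*}
Multiplied by $\alpha=-\sfa/7$, these are exactly the terms containing $\sfa$ in the seven relations.

\end{document}
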